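# Entanglement entropy of a critical Majorana chain with a boundary impurity: fixed central charge and exact crossovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a quadratic boundary impurity changes the entanglement entropy (EE) of the first $l$ sites of a critical Majorana chain. For the three-spin interacting Ising chain with a time-reversal breaking impurity of strength $\lambda_d$, numerical work indicated a central charge that varies with $\lambda_d$. We prove that it does not. Uniformly from weak to strong coupling, the impurity adds only a universal function of $l/\xi$, up to terms that vanish as $l\to\infty$. We find $\xi$ exactly: it is proportional to $\lambda_d^{2}$ on one Ising phase boundary and to $\lambda_d^{-2}$ on the other. On the $c=1$ boundary the impurity leaves even the constant term unchanged. More generally, for Ising-critical chains of any finite range with an arbitrary quadratic boundary term, the boundary entropy is fixed by the zero modes and low-lying resonances, through an explicit determinant of confluent hypergeometric functions. This proves on the lattice the known field-theory result for one resonance and extends it to flows with any number of scales.

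## I. Introduction

For a block of length $l$ at the edge of a critical chain, conformal field theory predicts $S_l=\frac c6\ln l+\ln g+\text{const}$ [1], where $\ln g$ is the boundary entropy of Affleck and Ludwig [2]. A defect at the entanglement cut can change the coefficient of the logarithm [3]. A defect at the open end is expected to affect only $\ln g$.

Nag and Rajak [4] studied such an end defect numerically in the three-spin interacting Ising chain. They reported an effective central charge that depends on $\lambda_d$. The dependence was logarithmic and then saturating on the boundaries of the phase with two Majorana edge modes, and linear on the remaining boundary.

In the continuum, the flow of $\ln g$ has been treated by form factors [5] and by free-fermion methods, and it is known to be monotonic [6]. The closest result to ours is that of Cornfeld and Sela [7]. They obtained the Rényi and von Neumann crossover functions of the Ising field theory coupled to one boundary Majorana mode. They compared these with lattice data by fitting the relation between the lattice and continuum couplings. On the lattice, rigorous asymptotics are available for the clean open XX chain [8].

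Here we solve the lattice problem with the impurity. Three things are new, to our knowledge:

1. A proof, uniform in the boundary couplings, that the lattice EE follows a universal crossover function.
2. That function for an arbitrary number of boundary resonances.
3. The exact crossover lengths of the model of Ref. [4], including a crossover at *strong* coupling.

Section II defines the models, and Sec. III expresses the EE through a local Green function. The results are stated in Sec. IV and summarized in Sec. V. The appendices contain the proofs.

## II. Model

We consider Majorana operators $\{e_r\}=\{a_n,b_n\}_{n\ge1}$ on a half-infinite chain, with

$$H=i\sum_{n\ge1}\sum_{j=0}^d f_j\,b_na_{n+j}+\frac i2\sum_{r,s}V_{rs}e_re_s=\frac i2\sum_{r,s}A_{rs}e_re_s. \tag{1}$$

The $f_j$ are real, and $V$ is any real antisymmetric matrix on the first $n_0$ sites. In $(a,b)$ blocks,

$$A=A_0+V,\qquad A_0=\begin{pmatrix}0&-F^T\\F&0\end{pmatrix},\qquad F_{nm}=f_{m-n}.$$

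Let $f(z)=\sum_jf_jz^j$. We call the chain *Ising-critical* if the only zero of $f$ on the unit circle is a simple zero at $z=1$. Then $c=1/2$, and we put $v=|f'(1)|$. A zero at $z=-1$ is moved to $z=1$ by $(a_n,b_n)\to(-1)^n(a_n,b_n)$. Zeros inside the circle give edge modes that survive at criticality [9].

The model of Ref. [4] is

$$H=-\sum_n\left(\sigma^z_n+\lambda_1\sigma^x_n\sigma^x_{n+1}+\lambda_2\sigma^x_n\sigma^z_{n+1}\sigma^x_{n+2}\right)-i\lambda_da_1a_2 .$$

It corresponds to $f=1-\lambda_1z-\lambda_2z^2$ and $V=\lambda_dJ$, with $J=|a_2\rangle\langle a_1|-|a_1\rangle\langle a_2|$. Apart from multicritical points, its phase boundaries are as follows.

- **(a)** $\lambda_2=1\mp\lambda_1$ with $|\lambda_2|<1$, between zero and one edge mode.
- **(b)** $\lambda_2=1\mp\lambda_1$ with $|\lambda_2|>1$, between one and two edge modes.
- **(c)** $\lambda_2=-1$ and $\lambda_1=2\cos k_0$ with $0<k_0<\pi$, between zero and two edge modes.

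Lines (a) and (b) are Ising-critical, and we may take $f=(1-z)(1+\lambda_2z)$ on them. On line (c) the zeros are $e^{\pm ik_0}$, so $c=1$ and $v=2\sin k_0$.

For the three-spin model, $\ker A$ is trivial except on line (b) at $\lambda_d=0$. Indeed, $Fa=0$ has a normalizable solution only on (b), namely $a_n=(-\lambda_2)^{-n}$. For $\lambda_d\neq0$, the remaining equation $F^Tb=\lambda_dJa$ then forces $b_n$ to be a nonzero constant, which is not normalizable.

## III. Entanglement entropy

Let $P$ project on the first $l$ sites, $Q=1-P$, and $R(y)=(y-A)^{-1}$. For real $y$ we have $R(-y)=-R(y)^T$. The ground-state correlations are $\langle e_re_s\rangle=\delta_{rs}+i\Gamma_{rs}$, where

$$\Gamma=\frac1\pi\int_0^\infty[R(y)+R(-y)]\,dy .$$

Zero modes are thus left maximally mixed. If $\dim\ker A\le1$, this state is the limit of the Gaussian ground states of long finite chains. The spin and fermion entropies of an edge block coincide.

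If $\pm i\eta_j$ are the eigenvalues of $P\Gamma P$, the Rényi entropy of index $\alpha$ is $S_l=\sum_jh_\alpha(s_j)$, with $s_j=(1-\eta_j^2)^{1/2}$ [10]. Here $h_\alpha$ is the entropy of the distribution $(1\pm\eta_j)/2$. We take $\alpha=1,2,\dots$, where $\alpha=1$ is the von Neumann case. With $\phi_\beta(s)=\ln(1-s^2\sin^2\pi\beta)$, one has the standard representations [11]

$$h_1=\frac\pi2\int_0^\infty\frac{\phi_{it}\,dt}{\sinh^2\pi t},\qquad h_\alpha=\frac1{2(1-\alpha)}\sum_{k=-(\alpha-1)/2}^{(\alpha-1)/2}\phi_{k/\alpha}\quad(\alpha\ge2). \tag{2}$$

These functions are even, belong to $C^1[-1,1]$ and vanish at $s=0$. The integral converges in the $C^1$ norm.

We work with the symmetric operator $X=[\Gamma,P]$. Let $N=P\Gamma Q$, and let $\Pi_0$ project on $\ker A$. Then

$$X^2=NN^T\oplus N^TN,\qquad P+(P\Gamma P)^2=NN^T+P\Pi_0P .$$

Beyond the impurity, zero modes obey the bulk recursion, so they decay exponentially at a rate independent of $V$. Hence $Q\Pi_0$ and $N^T\Pi_0$ are exponentially small in $l$. Weyl's inequality and the Hölder continuity of $h_\alpha(\sqrt{\cdot}\,)$ give

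$$S_l=\tfrac14\operatorname{Tr}h_\alpha(X)+\tfrac12\ln2\,\dim\ker A+o(1). \tag{3}$$

Only the $2d$ operators $b_{l-d+1},\dots,b_l,a_{l+1},\dots,a_{l+d}$ couple across the cut. With $E$ their embedding,

$$[A,P]=-\sum_{n\le l<m}f_{m-n}\big(|b_n\rangle\langle a_m|+|a_m\rangle\langle b_n|\big)\equiv E\sigma E^T. \tag{4}$$

Define $Z(y)=[R,P]=RE\sigma E^TR$ and the local Green function $g(y)=E^TR(y)E$. For an interval $I$, let $X_I=\pi^{-1}\int_{|y|\in I}Z\,dy$. By the spectral theorem, $\|X_I\|\le1$. The resolvent identity gives, with cyclic indices,

$$\operatorname{Tr}X_I^p=\int_{|y_j|\in I}W\,d^py,\qquad W=\operatorname{Tr}\prod_{j=1}^p\mathcal K(y_j,y_{j+1}),\qquad \mathcal K(y,y')=\frac\sigma\pi\,\frac{g(y)-g(y')}{y'-y}. \tag{5}$$

Since $Z(y)^T=Z(-y)$, the same calculation gives the Hilbert–Schmidt norm

$$\|Z(y)\|_2^2=\frac1{4y^2}\operatorname{Tr}\big(\sigma[g(y)-g(-y)]\big)^2. \tag{6}$$

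The EE is therefore controlled by one matrix of fixed size, $g(y)$.

## IV. Results

### A. Arbitrary boundary term

Let $U$ be Tricomi's confluent hypergeometric function. Define

$$\mathcal B(x,x')=U(\beta,1,x)\,U(-\beta,1,x')+\beta^2\,U(1+\beta,1,x)\,U(1-\beta,1,x').$$

For a set $\mathbf x=(x_1,\dots,x_K)$ in the right half-plane that is closed under conjugation, put

$$G(\beta;\mathbf x)=\det\left[\frac{\mathcal B(x_i,x_j)}{x_i+x_j}\right]\Big/\det\left[\frac1{x_i+x_j}\right]. \tag{7}$$

Coinciding arguments are understood as limits, and $G=1$ for $K=0$. The crossover functions are

$$\mathcal G_1(\mathbf x)=\frac\pi2\int_0^\infty\frac{\ln G(it;\mathbf x)}{\sinh^2\pi t}\,dt,\qquad \mathcal G_\alpha(\mathbf x)=\frac1{2(1-\alpha)}\sum_{k=-(\alpha-1)/2}^{(\alpha-1)/2}\ln G(k/\alpha;\mathbf x). \tag{8}$$

Let $M(y)$ be the block of $(y-A_0)^{-1}$ on the first $n_0$ sites. For a small fixed $y_0$, it continues from $y>0$ to a meromorphic function in $|y|<2y_0$ (Appendix A). Set

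$$\mathcal D(y)=\det[1-VM(y)].$$

The *resonances* $\mu_1,\dots,\mu_K$ are defined by listing as $-\mu_j$, with multiplicity, the zeros of $\mathcal D$ with $|y|\le y_0$ and $\operatorname{Re}y<0$.

Fix any $B\ge1$. We call $V$ *admissible* if $\|V\|\le l^B$ and $\mathcal D$ has no zeros in $0<|y|<l^{-B}$. Every fixed $V$ is admissible for large $l$.

**Theorem 1.** *For an Ising-critical chain, let*

$$\mathfrak s(l,V)=\mathcal G_\alpha\left(\frac{2l\mu_1}v,\dots,\frac{2l\mu_K}v\right)+\frac{\ln2}2\dim\ker A .$$

*As $l\to\infty$, uniformly in $l\le l'\le2l$ and in admissible $V,V'$,*

$$S_{l'}(V')-S_l(V)=\frac{1+1/\alpha}{24}\ln\frac{l'}l+\mathfrak s(l',V')-\mathfrak s(l,V)+o(1). \tag{9}$$

At fixed $V$, Eq. (7) tends to $1$ as $l\to\infty$, because $U(\beta,1,x)\sim x^{-\beta}$. Hence $\mathcal G_\alpha\to0$, by dominated convergence and the bound (B3) below. Summing Eq. (9) over doublings of $l$ gives $S_l/\ln l\to(1+1/\alpha)/24$. Moreover,

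$$\lim_{l\to\infty}[S_l(V)-S_l(0)]=\tfrac12\ln2\,(\dim\ker A-\dim\ker A_0). \tag{10}$$

This is the Affleck–Ludwig prediction, now proved for all such lattice boundaries.

For $K=1$, Appendix B gives

$$G(\beta;0)=\cos\pi\beta,\qquad \partial_xG=2\beta^2U(1+\beta,1,x)\,U(1-\beta,1,x).$$

The product of $U$'s is positive for the values of $\beta$ in Eq. (8). Thus $\mathcal G_\alpha(x)$ decreases strictly from $\frac12\ln2$ to $0$. This is the flow solved in Ref. [7] in terms of Meijer functions. The large- and small-argument forms of $U$ reproduce the limits found there: $\mathcal G_1\simeq1/(6x)$ and $\mathcal G_1\simeq\frac12\ln2-\frac18x\ln^2x$.

Several resonances arise, for example, when the $\nu$ edge modes of $f=z^\nu(1-z)$ are weakly hybridized. Their contributions do not add. For $K=2$ and $x_{1,2}\to0$ at fixed ratio, Eq. (B5) gives

$$G\to1-(1-\eta^2)\sin^2\pi\beta,\qquad \eta=\frac{2\sqrt{x_1x_2}\,\ln(x_1/x_2)}{\pi(x_1-x_2)}.$$

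The boundary entropy then tends to that of the distribution $(1\pm\eta)/2$, rather than to $\ln2$.

### B. The time-reversal breaking impurity

**Theorem 2.** *For the three-spin model, define*

$$\xi=\frac{\lambda_d^2}{1-\lambda_2^2}\ \text{ on (a)},\qquad \xi=\frac{\lambda_2^4}{(\lambda_2^2-1)\lambda_d^2}\ \text{ on (b)},\qquad \xi=0\ \text{ on (c)}. \tag{11}$$

*Let each of $\lambda_d,\lambda_d'$ be zero or have modulus in $[l^{-B},l^B]$, and let $l\le l'\le2l$. Then, uniformly as $l\to\infty$,*

$$S_{l'}(\lambda_d')-S_l(\lambda_d)=\frac c{12}\Big(1+\frac1\alpha\Big)\ln\frac{l'}l+\mathcal G_\alpha\Big(\frac{2l'}{\xi'}\Big)-\mathcal G_\alpha\Big(\frac{2l}\xi\Big)+o(1). \tag{12}$$

*Here $\mathcal G_\alpha(0)=\frac12\ln2$ and $\mathcal G_\alpha(\infty)=0$.*

The true central charge is therefore independent of $\lambda_d$. The slope measured between $l$ and $2l$ is

$$c_\lambda=\frac c6+\frac{\mathcal G_1(4l/\xi)-\mathcal G_1(2l/\xi)}{\ln2}+o(1). \tag{13}$$

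It depends on the impurity only through $l/\xi$.

On line (b), the impurity couples the edge mode to the critical bulk. The EE falls by exactly $\frac12\ln2$ once $l\gg\xi$. In that regime $c_\lambda$ rises back towards $1/12$ as $|\lambda_d|$ grows.

On line (a), a strong impurity locks $a_1$ to $a_2$ and leaves behind an almost free Majorana mode. The EE rises by up to $\frac12\ln2$ when $l\ll\lambda_d^2$, while for $l\gg\xi$ the slope decreases with $|\lambda_d|$.

These opposite trends of the EE and of its slope are the ones seen in Ref. [4] on the two kinds of Ising boundary. On line (c), the impurity only changes a reflection phase, and its effect on the EE vanishes as $l\to\infty$.

## V. Conclusions

In the critical chains treated here, a quadratic boundary impurity does not change the central charge. Its whole asymptotic effect on the EE is given by the zero modes and by the determinant (7). For the three-spin chain, the exact law (12) replaces the fitted logarithmic, exponential and linear laws of Ref. [4].

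The theorems concern the ground state of the half-infinite chain and give no rate for the $o(1)$ terms. They do not cover the multicritical points or the quench protocol of Ref. [4].

## Appendix A: The Green function at the cut

Below, $C$, $\delta>0$ and $\varrho<1$ denote constants independent of $l$, $V$ and $y$. The index $\zeta$ runs over the $2c$ zeros of $f$ on the unit circle.

In Theorem 2 we take the single value $\mu_1=v/\xi$ on lines (a) and (b) when $\lambda_d\ne0$, and $K=0$ otherwise. Put $L=2l/v$ and, for $y>0$,

$$\Theta(y)=e^{-Ly}\prod_{j=1}^K\frac{y-\mu_j}{y+\mu_j},\qquad g_\Theta(y)=-g_\Theta(-y)^T=\begin{pmatrix}1/2&\Theta(y)\\0&1/2\end{pmatrix}.$$

**Lemma 1.** *In the setting of either theorem, $K$ is bounded and the following hold.*

*(i) For any fixed $B'$ and $l^{-B'}\le|y|\le y_0/2$,*

$$g(y)=g_a+\sum_\zeta\Phi_\zeta\,g_\Theta(y)\,\Phi_\zeta^\dagger+O(y),\qquad \Phi_\zeta^\dagger\sigma\Phi_{\zeta'}=\delta_{\zeta\zeta'}\sigma_z, \tag{A1}$$

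*where $g_a$ and the $\Phi_\zeta$ are bounded and independent of $y$.*

*(ii) For $0<y\le l^{-C}$, the entries of $P(R-\Pi_0/y)P$ are bounded by $l^C$.*

### 1. Resolvent

For $y>0$, factorize

$$y^2+f(z)f(1/z)=q(z)q(1/z),$$

where $q$ is a real polynomial with $q(0)>0$ and no zeros in $|z|\le1$. At $y=0$ each $\zeta$ is a double root. It splits analytically, and the root inside the circle is $z_\zeta=\zeta[1-y/v+O(y^2)]$. The other roots stay away from the circle, and their symmetric functions are analytic in $y^2$. Thus $q$ is analytic near $y=0$.

Define two-component Taylor coefficients by

$$(f,-y)^T/q=\sum_{n\ge0}w_nz^n,\qquad (f,y)^T/q=\sum_{n\ge0}\tilde w_nz^n,$$

with $w_n=\tilde w_n=0$ for $n<0$. The matrix $y^2+FF^T$ is Toeplitz and is factorized exactly by $q$. Block inversion of $y-A_0$ then gives

$$R_0(n,m)=\frac1y\Big[\delta_{nm}\operatorname{diag}(1,0)-\sum_{j\ge1}w_{n-j}\tilde w_{m-j}^T\Big]. \tag{A2}$$

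This provides the continuation of $M$. The resolvent $R_\infty$ of the clean infinite chain is the same expression with $j\in\mathbb Z$. With $E_0$ embedding the first $n_0$ sites,

$$R=R_0+R_0E_0\mathcal TE_0^TR_0,\qquad \mathcal T=V(1-MV)^{-1}. \tag{A3}$$

For $y>0$ we have $\mathcal T=V+VE_0^TRE_0V$, so $\|\mathcal T\|\le\|V\|+\|V\|^2/y$.

Partial fractions give

$$w_n=y\sum_\zeta z_\zeta^n\,u_\zeta+O(\varrho^n),\qquad u_\zeta=c_\zeta(\bar\varsigma_\zeta,-1)^T+O(y),$$

where $\varsigma_\zeta=\zeta f'(\zeta)/v$, $|c_\zeta|=1/v$ and $c_{\bar\zeta}=\bar c_\zeta$. For $\tilde w_n$ and $\tilde u_\zeta$, the second component changes sign. Hence, for $n,m=l+O(1)$ and $y\ge l^{-B'}$,

$$(R-R_\infty)(n,m)=\sum_{\zeta,\zeta'}r_{\zeta\zeta'}\,z_\zeta^nz_{\zeta'}^m\,u_\zeta\tilde u_{\zeta'}^T+O(l^C\varrho^l),\qquad r_{\zeta\zeta'}=\frac y{1-z_\zeta z_{\zeta'}}+\tilde\chi_\zeta^T\mathcal T\chi_{\zeta'}. \tag{A4}$$

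Here $(\chi_\zeta)_n=\sum_{j\ge1}w_{n-j}z_\zeta^{-j}$ for $n\le n_0$, and $\tilde\chi_\zeta$ is built in the same way from $\tilde w$.

### 2. Reflection amplitude of an Ising-critical chain

In this case $z_1(-y)=1/z_1(y)$, and $q=(z_1^{-1/2}-z_1^{1/2}z)\,\tilde q$ with $\tilde q$ even in $y$. The continuation $y\to-y$ therefore exchanges the generating functions of $w$ and $\tilde w$, and multiplies both by $\mathsf b(z)=(1-z_1z)/(z_1-z)$. This factor satisfies

$$\frac{\mathsf b(z)\mathsf b(z')-1}{1-zz'}=\frac{1-z_1^2}{(z_1-z)(z_1-z')}.$$

Inserting this in Eq. (A2) gives

$$M(y)+M(-y)^T=\frac{1-z_1^2}y\,\chi_1\tilde\chi_1^T .$$

Now $\mathcal D(-y)=\det[1+M(-y)^TV]$. The formula for a rank-one change of a determinant yields a relation of Birman–Krein type [12]:

$$r_{11}=\frac y{1-z_1^2}\,\frac{\mathcal D(-y)}{\mathcal D(y)}. \tag{A5}$$

As $V$ varies, $y^{2n_0}\mathcal D$ stays in a fixed finite-dimensional space of analytic functions, spanned by $y^{2n_0}$ times the minors of $M$. Its norm in this space is bounded below. This is because $M(y_0)^{-1}-V$ has a fixed positive symmetric part, so that $|\mathcal D(y_0)|\ge\delta$.

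Compactness of the unit sphere of this space and Hurwitz's theorem now give

$$y^{2n_0}\mathcal D(y)=\mathcal U(y)\prod_j(y-y_j).$$

The product runs over the zeros in $|y|\le y_0$, and their number is bounded. On $|y|\le3y_0/4$ we have $|\mathcal U|\ge\delta$ and $\max|\mathcal U|/\min|\mathcal U|\le C$.

There are no zeros with $\operatorname{Re}y>0$, since $y-A$ is invertible there. Zeros on the imaginary axis contribute only a sign to Eq. (A5). Therefore

$$\frac2v\,r_{11}=\pm\prod_j\frac{y-\mu_j}{y+\mu_j}+O(y). \tag{A6}$$

Next take the circle $|y|=l^{-B}/2$. On it, admissibility gives $|\mathcal D|\ge l^{-C}$. By Eqs. (A2), (A3) and Cramer's rule, the entries of $PRP$ are bounded there by $l^C$. Inside the circle their only singularity is at $y=0$. Since $\|R(y)\|\le1/y$ for $y>0$, it is at most a simple pole, with residue $\Pi_0$. The maximum principle proves (ii).

### 3. The three-spin chain

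Write $q=q_0+q_1z+q_2z^2$ and $f/q=\theta_0+\theta_1z+\dots$, and put $\bar q=q_0+q_2$ and $\kappa=1-q_0^{-2}$. The factorization gives

$$q_0q_2=-\lambda_2,\qquad q_1\bar q=-\lambda_1(1-\lambda_2),\qquad 2\bar q=\sum_\pm\sqrt{y^2+f(\pm1)^2}.$$

Hence $\theta_0=1/q_0$ and $\theta_1=-\kappa\lambda_1/\bar q$. Restricted to $(a_1,a_2)$,

$$M=\frac1y\begin{pmatrix}\kappa&-\theta_0\theta_1\\-\theta_0\theta_1&\kappa-\theta_1^2\end{pmatrix},\qquad \det M=\frac{\kappa^2}{y^2}\Big(1-\frac{\lambda_1^2}{\bar q^2}\Big),\qquad \mathcal D=1+\lambda_d^2\det M .$$

On lines (a) and (b), $v=|1+\lambda_2|$ and $\bar q=|\lambda_1|+y/2+O(y^2)$. On (a), $\kappa=y/v+O(y^2)$. On (b), $\kappa=1-\lambda_2^{-2}+O(y)$. With $\mu_1=v/\xi$ taken from Eq. (11), this gives

$$\lambda_d^2\det M=(y/\mu_1)^{\pm1}[1+O(y)],$$

with the upper sign on (a). Thus Eq. (A6) holds with this $\mu_1$, uniformly in $\lambda_d$. The impurity is admissible after $B$ is enlarged, so (ii) holds too.

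On line (c), $\bar q=2+y^2/v^2+O(y^4)$ and $\kappa=2y/v+O(y^2)$. Up to $O(y)$,

$$M=\frac2v\begin{pmatrix}1&\cos k_0\\\cos k_0&1\end{pmatrix},\qquad \chi_\zeta=\tilde\chi_\zeta=\begin{pmatrix}\bar\zeta\\\bar\zeta^2\end{pmatrix},\qquad \mathcal T=\frac{\lambda_dJ-\lambda_d^2\operatorname{adj}M}{1+\lambda_d^2}.$$

For $\zeta=e^{\pm ik_0}$, Eq. (A4) then gives, uniformly in $\lambda_d$,

$$r_{\zeta\zeta}=O(y),\qquad \frac2v\,r_{\zeta\bar\zeta}=\frac{1\mp i\lambda_d}{1\pm i\lambda_d}+O(y). \tag{A7}$$

Here $\mathcal D=1+\lambda_d^2[1+O(y)]$ has no small zeros, and (ii) follows as before.

### 4. Proof of Eq. (A1)

Introduce the outgoing and incoming zero-energy waves

$$\mathsf o_\zeta(n)=\frac{\zeta^n}{\sqrt{2v}}(\bar\varsigma_\zeta,-1)^T,\qquad \mathsf i_\zeta(n)=\frac{\zeta^n}{\sqrt{2v}}(\bar\varsigma_\zeta,1)^T,$$

and let $\Phi_\zeta=E^T(\mathsf o_\zeta,\mathsf i_\zeta)$. Equation (4) gives $\Phi_\zeta^\dagger\sigma\Phi_\zeta=\sigma_z$. For $\zeta\ne\zeta'$ the corresponding form vanishes. Indeed, it is independent of the position of the cut, yet a translation multiplies it by $\bar\zeta\zeta'\neq1$.

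The bulk resolvent is

$$R_\infty(n,m)=\int\frac{dk}{2\pi}\frac{e^{ik(n-m)}}{y^2+|f|^2}\begin{pmatrix}y&-\bar f\\f&y\end{pmatrix},\qquad f=f(e^{ik}).$$

By residues, its entries are analytic at $y=0^+$. Its antisymmetric part at $y=0^+$ defines $g_a$. Its symmetric part there is

$$\frac1{2v}\sum_\zeta\zeta^{n-m}\,\mathbb 1=\frac12\sum_\zeta\big(\mathsf o_\zeta\mathsf o_\zeta^\dagger+\mathsf i_\zeta\mathsf i_\zeta^\dagger\big).$$

Finally, $|z_\zeta|^{n+m}=e^{-Ly}+O(y)$, because $ly^2e^{-\delta ly}=O(y)$. By Eqs. (A6) and (A7), the reflected part (A4) equals $\Theta\sum_\zeta\mathsf o_\zeta\mathsf i_\zeta^\dagger+O(y)$, up to a constant phase in each term. Absorbing these phases into $\mathsf o_\zeta$ proves (A1) for $y>0$. Negative $y$ follows from $g(-y)=-g(y)^\dagger$. ∎

## Appendix B: The continuum problem

On $L^2(\mathbb R)$ take $A^c=-\partial_s$, so that $\Gamma^c$ has the kernel $1/[\pi(s-s')]$. Let $\Pi$ project on $s>0$. The unitary operator $\Theta(\partial_s)$ defines the projector

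$$P^c=\Pi-\Theta\Pi\Theta^* .$$

By the Laplace transform, its range is $L^2(0,L)$ plus the span of the functions $\varphi_j(s)=e^{-\mu_j(s-L)}1_{s>L}$. Coinciding $\mu_j$ are covered by continuity.

With $\delta_0$ the delta function at the origin,

$$Z^c(y)=[R^c,P^c]=R^c\big(|\Theta\delta_0\rangle\langle\Theta\delta_0|-|\delta_0\rangle\langle\delta_0|\big)R^c .$$

Contour integration of the overlaps shows that Eqs. (5) and (6) hold with $\sigma=\sigma_z$ and $g=g_\Theta$. In particular,

$$\|Z^c\|_2^2=\frac{1-\Theta^2}{2y^2},\qquad 1-\Theta^2\le2Ly+\sum_j\frac{4|\mu_j|\,y}{y^2+|\mu_j|^2}\qquad(y>0). \tag{B1}$$

Also $|\Theta|\le e^{-Ly}$, and $|y\Theta'|\le Ce^{-Ly/2}$ by the Schwarz–Pick lemma. Writing $y_{\min}$ and $y_{\max}$ for the extreme values of $|y_j|$, we obtain

$$\|\mathcal K(y,y')\|\le\frac C{\max(|y|,|y'|)},\qquad |W|\le C\,\frac{y_{\min}}{y_{\max}}\prod_j\frac1{|y_j|}. \tag{B2}$$

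Let $X^c=[\Gamma^c,P^c]$, and let $X^c_\emptyset$ be the same operator without resonances. Their difference has trace norm at most $2K$. By Krein's trace formula [12], the functional $\Delta[\phi]=\operatorname{Tr}[\phi(X^c)-\phi(X^c_\emptyset)]$ extends from polynomials to $C^1[-1,1]$, with

$$|\Delta[\phi]|\le2K\|\phi'\|_\infty. \tag{B3}$$

**Lemma 2.** *Let $\kappa[\phi]=\int\frac{dk}{2\pi}\,\phi(\operatorname{sech}\pi k)$.*

*(i) For even $p$ there is a constant $\gamma_p$ such that, as $LY\to\infty$,*

$$\operatorname{Tr}(X^c_{[0,Y]})^p=4\kappa[s^p]\ln(LY)+\gamma_p+\Delta[s^p]+o(1), \tag{B4}$$

*uniformly in the $\mu_j$ for bounded $K$.*

*(ii) $\frac14\Delta[h_\alpha]=\mathcal G_\alpha(L\mu_1,\dots,L\mu_K)$.*

*Proof of (i).* Rescale to $L=1$, and let $W^0$ be the integrand for $\Theta=0$. The difference $W-W^0$ obeys the second bound in (B2) with an extra factor $e^{-y_{\min}/2}$. It is therefore integrable over $y_{\max}\ge1$, with uniformly small tails. The region $y_{\max}\le1$ converges by (B1).

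For $\Theta=0$, the kernel $\mathcal K$ connects only opposite signs of $y$, where it equals $-\sigma_z/[\pi(|y|+|y'|)]$. This is the scale-invariant Carleman kernel, whose Mellin symbol is $\operatorname{sech}\pi k$. Counting two components and two signs, the integral of $W^0$ over $1\le y_{\max}\le Y$ is $4\kappa[s^p]\ln Y$.

This proves (B4), with some constant that depends on the $\mu_j$. To identify it, fix the $\mu_j$ and subtract the case $K=0$. The two projectors differ by a finite-rank operator, and the truncated $\Gamma^c$ converges strongly as $Y\to\infty$. The difference of the traces therefore tends to $\Delta[s^p]$.

*Proof of (ii).* Let $\beta$ be imaginary. Put

$$\mathsf S=i\Gamma^c,\qquad T_\beta=\cos\pi\beta-i\sin\pi\beta\,\mathsf S .$$

Then $T_\beta$ is positive, and $P^cT_\beta P^cT_{-\beta}P^c=P^c-\sin^2\pi\beta\,NN^T$.

The blocks $NN^T$ and $N^TN$ contribute equally to $\Delta$, by cyclicity of the trace. Hence $\Delta[\phi_\beta]=2\sum_\pm\ln\det\mathcal F_{\pm\beta}$. Here $\mathcal F_\beta$ acts on the span of the $\varphi_j$. It is the Schur complement of $P^cT_\beta P^c$ with respect to $L^2(0,L)$.

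To find it, take $\varphi$ supported in $s>L$ and set

$$\Omega(z)=(1-L/z)^\beta,\qquad \Psi(z)=\frac{\Omega(z)}{2\pi i}\int\frac{\varphi(s)\,ds}{\Omega(s)(s-z)} .$$

The jump $\psi=\Psi_+-\Psi_-$ equals $\varphi$ outside $(0,L)$, and $\mathsf S\psi=\Psi_++\Psi_-$. On $(0,L)$ we have $\Psi_+=e^{2\pi i\beta}\Psi_-$, so $T_\beta\psi=0$ there. Therefore $\mathcal F_\beta$ is the compression of $\cos\pi\beta-i\sin\pi\beta\,\Omega\mathsf S\Omega^{-1}$.

Its bilinear matrix element between exponentials with rates $\mu$ and $\mu'$ is

$$\mathcal F=\frac{\cos\pi\beta}{\mu+\mu'}-\frac{\sin\pi\beta}\pi\,\mathrm{p.v.}\!\int_0^\infty\!\!\int_0^\infty\frac{e^{-\mu u-\mu'u'}}{u'-u}\left[\frac{u(u'+L)}{u'(u+L)}\right]^\beta du\,du' .$$

Differentiation in $L$ cancels the denominator and factorizes the integral. The integral representation of $U$ [13] then gives

$$\partial_L\mathcal F=\beta^2U(1+\beta,1,\mu L)\,U(1-\beta,1,\mu'L),\qquad \mathcal F\big|_{L=0}=\frac{\cos\pi\beta-\pi^{-1}\sin\pi\beta\,\ln(\mu/\mu')}{\mu+\mu'}. \tag{B5}$$

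The function $\mathcal B(\mu L,\mu'L)/(\mu+\mu')$ satisfies the same two equations. For the first, let $U_0=U(\beta,1,x)$ and $U_1=\beta U(1+\beta,1,x)$, and use the contiguous relations

$$xU_0'=\beta(U_1-U_0),\qquad xU_1'=(\beta+x)U_1-\beta U_0 .$$

For the second, use $U(a,1,x)=-[\ln x+\psi_0(a)+2\gamma_E]/\Gamma(a)+O(x\ln x)$, where $\psi_0$ is the digamma function, together with

$$\psi_0(\beta)-\psi_0(-\beta)=-\pi\cot\pi\beta-1/\beta .$$

Dividing by the Gram determinant of the $\varphi_j$ gives $\det\mathcal F_\beta=G(\beta;\mathbf x)$, with $x_j=L\mu_j$. Transposition shows that $G$ is even in $\beta$. Thus $\Delta[\phi_\beta]=4\ln G$, and this extends analytically to $|\operatorname{Re}\beta|<1/2$. Equations (2) and (B3) complete the proof. ∎

## Appendix C: Proof of Theorems 1 and 2

Translate the two chains so that both cuts lie on the same bond of the infinite chain, and extend their resolvents by zero. The quantities $Z_\infty$ and $X^\infty_I$ of the infinite chain then depend on neither $l$ nor $V$. A prime marks the system $(l',V')$.

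**Step 1: a uniform trace-norm bound.** We treat three ranges of $y$. The commutators below have bounded rank, so their trace, Hilbert–Schmidt and operator norms are comparable.

*Very small $y$.* The term $\Pi_0/y$ is odd and drops out of $\Gamma$. For $\hat R=R-\Pi_0/y$ and $y>0$, we have $\|P\hat R\|_2^2=y^{-1}\operatorname{Tr}P\hat RP$. By Lemma 1(ii), we can choose $\epsilon=l^{-B'}$ so small that

$$\|X-X_{[\epsilon,\infty)}\|_1\le l^C\epsilon^{1/2}=o(1).$$

*The range $\epsilon\le|y|\le1/l$.* Equations (6) and (A1) give $\|Z\|_2^2=y^{-2}[c(1-\Theta^2)+O(y)]$. By (B1), the integral of $\|Z\|_1$ over this range is bounded, uniformly in the $\mu_j$.

*The range $|y|\ge1/l$.* Let $\vartheta(n)$ rise linearly from $0$ at distance $l/3$ from the boundary to $1$ at distance $2l/3$. Then

$$RQ=\vartheta R_\infty Q+R[A_\infty,\vartheta]R_\infty Q,\qquad \|[A_\infty,\vartheta]\|\le C/l .$$

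The Combes–Thomas estimate [14] bounds the block of $R_\infty$ between sets at distance $D$ by $C|y|^{-1}e^{-\delta D\min(|y|,1)}$. Using also $\|R\|\le1/|y|$ and transposition, we get

$$\|Z-Z_\infty\|_1\le\frac C{|y|}\,e^{-\delta l\min(|y|,1)}. \tag{C1}$$

In addition, $\|Z\|_1$ and $\|Z_\infty\|_1$ are at most $C/y^2$.

Together, the three ranges give $\|X-X^\infty_{[1/l,\infty)}\|_1\le C$. Since $\|Z_\infty\|_1\le C/|y|$ and $l'\le2l$, it follows that $\|X'-X\|_1\le C$. Lidskii's eigenvalue inequality then yields, for $\phi\in C^1$ with $\phi(0)=0$,

$$|\operatorname{Tr}\phi(X')-\operatorname{Tr}\phi(X)|\le C\|\phi'\|_\infty. \tag{C2}$$

**Step 2: moments.** Fix an even $p\ge4$. By Step 1, replacing $X$ by $X_{[\epsilon,l]}$ changes $\operatorname{Tr}X^p$ by $o(1)$.

On this range $g$ is bounded, by (A1) and $\|R\|\le1/|y|$. Hence $\|\mathcal K\|\le C/|y-y'|$. Moreover $\|R(y)E\|^2\le\|g(y)\|/|y|$, so $\|\mathcal K\|\le C/|yy'|^{1/2}$. The bounds (B2) therefore hold on the lattice as well.

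Put $Y_1=l^{-2/3}$ and $Y_2=l^{-1/3}$. By (B2), the region with both $y_{\min}<Y_1$ and $y_{\max}>Y_2$ contributes $O(l^{-1/3}\ln^pl)$ to Eq. (5). Inclusion–exclusion gives

$$\operatorname{Tr}X^p=\operatorname{Tr}X^p_{[\epsilon,Y_2]}+\operatorname{Tr}X^p_{[Y_1,l]}-\operatorname{Tr}X^p_{[Y_1,Y_2]}+o(1).$$

By (C1), the last two traces equal their values for the infinite chain up to $o(1)$. With the same cutoffs for both systems, they cancel in $\operatorname{Tr}X'^p-\operatorname{Tr}X^p$.

The first trace is $\operatorname{Tr}\mathcal K^p$, with $\mathcal K$ regarded as an integral operator on $\epsilon\le|y|\le Y_2$. This operator is the commutator of the truncated Hilbert transform with multiplication by $\sigma g$. Its norm is thus bounded, and dropping the error term in (A1) changes it by $O(Y_2)$ in norm. With or without that term, its Hilbert–Schmidt norm is $O(\ln l)$, by (B2). The trace therefore changes by $O(Y_2\ln^2l)$.

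The constant $g_a$ drops out of $\mathcal K$. The relation $\Phi_\zeta^\dagger\sigma\Phi_{\zeta'}=\delta_{\zeta\zeta'}\sigma_z$ then leaves $2c$ copies of the continuum problem. By (B1) and $|\mu_j|\ge l^{-C}$, the cutoff $\epsilon$ can be removed there if $B'$ is large enough. Thus

$$\operatorname{Tr}X^p_{[\epsilon,Y_2]}=2c\operatorname{Tr}(X^c_{[0,Y_2]})^p+o(1).$$

Since $LY_2\to\infty$, Lemma 2(i) gives, for $\phi=s^p$,

$$\operatorname{Tr}\phi(X')-\operatorname{Tr}\phi(X)=2c\Big(4\kappa[\phi]\ln\frac{l'}l+\Delta'[\phi]-\Delta[\phi]\Big)+o(1). \tag{C3}$$

All the error terms are uniform in the boundary couplings.

**Step 3: the entropy.** Linear combinations of $s^4,s^6,\dots$ are dense among the even $C^1$ functions that vanish at $0$. By (C2) and (B3), each explicit term in (C3) is bounded by $C\|\phi'\|_\infty$, uniformly. Hence (C3) holds for $\phi=h_\alpha$.

The standard Fermi-gas integral gives $\kappa[h_\alpha]=(1+1/\alpha)/24$. Equation (3) and Lemma 2(ii) now give Eq. (9). They also give Eq. (12). There $K=0$ on line (c), and the zero mode on line (b) at $\lambda_d=0$ supplies the value $\mathcal G_\alpha(0)=\frac12\ln2$. ∎
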